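\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{The sandpile without constitutive relations: a sharp threshold\\ for the pressure dip and exact bounds beyond scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a two-dimensional sandpile at its angle of repose $\phi$ must have a pressure dip under its apex. We use force balance and the Coulomb inequality, with no constitutive relation and no scaling ansatz. We prove that a dip is unavoidable once the depth-averaged friction mobilized on horizontal sections exceeds $\mu_e/(1+\sqrt{\mu_e\tan\phi})$, where $\mu_e$ is an explicit coefficient set by the floor, and we bound the depth of the dip from below. The threshold is exact for piles that do not feel the floor, and on the smoothest floor that can carry a pile. For rougher floors it is exact to first order. We also determine in what sense the active and passive limit states are bounds. They are known not to bound the pressure pointwise, but we show that they bound all its convex moments. The active bound holds for every pile. The passive bound holds for every scaling pile and is broken by a rough floor. Finally we find the exact range of the apex pressure in scaling piles, and show that it can vanish when scaling is broken.
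\end{abstract}
\maketitle

\section{Introduction}

A heap of sand does not always press hardest under its highest point. A central dip in the base pressure was reported a century ago \cite{HF}, and its presence depends on how the heap was built \cite{Vanel}. The dip is hard to predict because in two dimensions force balance gives two equations for three stresses.

The usual remedy is to assume that the stress scales with the distance from the apex, and to add a constitutive relation. Bouchaud, Cates and Claudin (BCC) obtained in this way a profile with a flat top \cite{BCC}. Wittmer, Cates and Claudin embedded it in a one-parameter family that contains both peaks and dips \cite{WCC}. Elastoplastic solutions \cite{DCG} and further analytic families \cite{Pip,Ang} followed, and Michalowski and Park studied numerically how much arching scaling fields below yield permit \cite{MP}. Sand that is everywhere at yield has an active state with a peak \cite{Sok} and a passive state with a dip. Savage regarded these two as bounds on all other states \cite{Sav}. Cates {\it et al.}\ showed by a counterexample that they do not bound the pressure pointwise \cite{CWBC}.

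Hentschel, Jaiswal, Mondal, Procaccia and Zylberg \cite{HJMPZ} measured the constitutive relation in simulations. They expanded the angle of the principal axis in the scaling variable, $\Psi=\alpha S-\beta S^3+\cdots$, and found that the curvature of the pressure at the center changes sign at $\alpha=(3\beta/4)^{1/3}$. They also found that the floor controls the dip and that scaling fails near the floor. Their criterion assumes scaling, so it does not cover the regime that they identified as decisive.

Here we derive a criterion that holds for all constitutive relations at once, with or without scaling, and in which the floor enters explicitly. We also prove a corrected form of Savage's statement. To our knowledge neither was available before.

Sect.~\ref{model} defines the model and states the results, and Sect.~\ref{background} collects the tools. The threshold is derived in Sect.~\ref{threshold} and the active and passive bounds in Sect.~\ref{limit}. Sect.~\ref{apex} treats the pressure at the center, and Sect.~\ref{summary} discusses the results and their limits.

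\section{The Model and Main Results}
\label{model}
\subsection{The model}

Let $0<\phi<\pi/2$ be both the angle of friction and the angle of repose. We write
\[
t=\tan\phi,\quad s=\sin\phi,\quad c=\cos\phi,\quad \epsilon=\frac\pi4-\frac\phi2 .
\]
The origin is at the apex, $z$ points down, and the floor is at $z=h$. The pile is the region where the depth $d=z-t|x|$ is positive. With unit specific weight and compression counted as positive,
\begin{equation}
\partial_x\sigma_{xx}+\partial_z\sigma_{xz}=0,\qquad
\partial_x\sigma_{xz}+\partial_z\sigma_{zz}=1 .
\label{equil}
\end{equation}
Put $\sigma_{zz}=P+R\cos2\Psi$, $\sigma_{xx}=P-R\cos2\Psi$ and $\sigma_{xz}=R\sin2\Psi$, with $R\ge0$. The Coulomb inequality is
\begin{equation}
R\le sP .
\label{coulomb}
\end{equation}
For a diagonal stress it says that $K\le\sigma_{zz}/\sigma_{xx}\le1/K$, where $K=(1-s)/(1+s)$.

We call a mirror-symmetric stress field {\em admissible} if it is bounded on bounded regions, solves Eqs.~(\ref{equil}) weakly with no traction on the free surface, obeys Eq.~(\ref{coulomb}), and has $|\sigma_{xz}|\le\mu_f\sigma_{zz}$ on the floor. Here $\mu_f$ is the macroscopic friction coefficient of the floor. Discontinuities are allowed. The conditions are convex, so mixtures of admissible fields are admissible.

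We allow $h=\infty$, in which case there is no floor condition and we set $\mu_f=\infty$. This covers any theory in which the stress propagates down from the surface regardless of where the floor is. It includes the {\em scaling fields} $\sigma=z\hat\sigma(S)$, with $S=tx/z$.

On a level $0<z\le h$ the pressure is $p(x)=\sigma_{zz}(x,z)$. Half of the pile above this level weighs $z^2/2t$. The mobilized friction and its average over depth are
\begin{equation}
f(z)=\frac{2t}{z^2}\int_0^{z/t}\!\!\sigma_{xz}\,dx,\quad
\bar f(z)=\frac{3}{z^3}\int_0^z\! z'^2f(z')\,dz' .
\label{deff}
\end{equation}
In a scaling field $f=\bar f$ is a constant.

\subsection{Results}

Define
\begin{equation}
\mu_c=\frac{t}{1+2t^2},\quad
\mu_e=\min\Big\{\mu_f,\ \frac{t}{1+2t^2(1-z/h)}\Big\} .
\label{mue}
\end{equation}
Thus $\mu_e=\mu_c$ when $h=\infty$ or $\mu_f=\mu_c$. We assume $\mu_et<1$, which is automatic in these two cases and whenever $\phi<\pi/4$. Let
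\begin{equation}
S_*=\sqrt{\mu_e t},\qquad f_*=\frac{\mu_e}{1+S_*},\qquad b=\frac{S_*z}{t}.
\label{fstar}
\end{equation}
We measure the dip by the excess of the mean pressure in an outer interval over that in a central one,
\begin{equation}
\Delta=\sup_{0<a<b}\Big[\frac1{b-a}\int_a^b p\,dx-\frac1a\int_0^a p\,dx\Big].
\end{equation}
If $p$ is nonincreasing in $|x|$, which we call {\em dip-free}, then $\Delta\le0$.

\begin{theorem}
(a) A pile of finite height has an admissible field if and only if $\mu_f\ge\mu_c$.

(b) On every level of every admissible field,
\begin{equation}
\Delta\ \ge\ z\,\frac{\bar f-f_*}{\mu_e}.
\label{main}
\end{equation}
In particular, $\bar f>f_*$ forces a dip.

(c) For $\mu_e=\mu_c$ there is a dip-free field with $\bar f=f_*$. As $\mu_f\downarrow\mu_c$ there are fields that are dip-free on the floor and have $\bar f(h)=f_*-O((\mu_f-\mu_c)^2)$.

(d) A scaling field that is continuous on the axis and has $\Psi=\alpha S+o(S)$ has a dip if $\alpha>\alpha_*=1/(2tS_*)$. This constant cannot be lowered.
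\end{theorem}

For example, at $\phi=30^\circ$ we have $\mu_c\approx0.346$, and $f_*\approx0.239$ when $\mu_e=\mu_c$. In the next two theorems $f_*$ refers to $\mu_e=\mu_c$.

\begin{theorem}
There exist two scaling fields with $R=sP$ everywhere, an active one with $\Psi=0$ on the axis and a passive one with $\Psi=\pi/2$ there. Their pressures $p_a,p_p$ and frictions $f_a<f_*<f_p$ have the following properties, on each level and for all convex functions $\varphi(x)$.

(a) Every admissible field, scaling or not, has $f\ge f_a$ and $\int\varphi\,p\,dx\ge\int\varphi\,p_a\,dx$.

(b) Every admissible scaling field has $\int\varphi\,p\,dx\le\int\varphi\,p_p\,dx$.

(c) On every floor with $\mu_f>\mu_c$, some admissible non-scaling field violates the inequality in (b).

(d) The values of $f$ in admissible scaling fields form exactly the interval $[f_a,f_p]$. The values in dip-free ones form exactly $[f_a,f_*]$.
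\end{theorem}

\begin{theorem}
An admissible scaling field that is continuous on the axis satisfies
\begin{equation}
Kf_a\ \le\ t\,p(0)/z\ \le\ f_p/K ,
\label{range}
\end{equation}
and every value strictly between these bounds occurs. Without scaling $p(0)$ can vanish, on any floor that can carry a pile.
\end{theorem}

\section{Theoretical background}
\label{background}

Extend the stress and $d$ by zero above the free surface. Eqs.~(\ref{equil}) then give an Airy stress function $U$ with
\begin{equation}
\sigma_{xx}=U_{zz},\quad \sigma_{xz}=-U_{xz},\quad \sigma_{zz}=U_{xx}+d ,
\label{airy}
\end{equation}
where subscripts on $U$ denote derivatives. It is even in $x$ and vanishes outside the pile. Its gradient is locally Lipschitz, so tractions are defined on every line. For $x\ge0$, the shear force and the load on a level outward of $x$ are
\begin{equation}
\int_x^{z/t}\!\!\sigma_{xz}\,dx'=U_z,\qquad
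N\equiv\int_x^{z/t}\!\!p\,dx'=\frac{d^2}{2t}-U_x .
\label{forces}
\end{equation}
In particular $U_z(0,z)=fz^2/2t$ and $U(0,z)=\bar fz^3/6t$. Integrating $N$ over $x$ gives the balance of torques,
\begin{equation}
\int_0^{z/t}x\,p\,dx=\frac{z^3}{6t^2}\,(1+t\bar f).
\label{sumrule}
\end{equation}
For two fields, $\int\varphi\,(p-\tilde p)\,dx=\int\varphi''(U-\tilde U)\,dx$. The inequalities for convex $\varphi$ in Theorem 2 are therefore equivalent to $U\ge U_a$ and $U\le U_p$.

Next we write Eq.~(\ref{coulomb}) as a family of linear inequalities. For any angle $\omega$ define the $(x,z)$ vectors $\ell_\pm=(\sin(\omega\pm\epsilon),\cos(\omega\pm\epsilon))$ and the operator $\mathcal L_\omega U=\ell_+\cdot(\nabla\nabla U)\,\ell_-$. Using $\cos2\epsilon=s$ and Eq.~(\ref{airy}),
\begin{align}
E_\omega&\equiv\mathcal L_\omega U+d\,\sin(\omega+\epsilon)\sin(\omega-\epsilon)\nonumber\\
&=sP-R\cos2(\Psi-\omega)\ \ge\ 0 .
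\label{master}
\end{align}
The quantity $E_\omega$ is linear in the stress. It vanishes when $R=sP$ and $\omega=\Psi$, and $\ell_\pm$ are then the slip directions. We are free to let $\omega$ depend on position.

We also need Rankine's state for an infinite slope \cite{Rankine}. For $x>0$ it is $U=c^2d^3/6$, or
\begin{equation}
(\sigma_{xx},\sigma_{xz},\sigma_{zz})=d\,(c^2,\ sc,\ 1+s^2).
\label{rankine}
\end{equation}
It has $R=sP$, $P=d$, $\Psi=\epsilon$ and $\sigma_{xz}/\sigma_{zz}=\mu_c$.

\section{The threshold for the dip}
\label{threshold}

\subsection{The load on the flanks}

We first limit the load that the outer part of a level can carry, by a form of Coulomb's wedge argument. Work in $x\ge0$. Choose $\ell_+$ parallel to $(1,m)$ with $m\ge0$. Then $\ell_-$ is parallel to $(\kappa,1)$ with $\kappa=(t-m)/(1+tm)$, and Eq.~(\ref{master}) reads
\begin{equation}
(\partial_x+m\partial_z)(U_z+\kappa U_x)\ge-\kappa d .
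\label{wedge}
\end{equation}
It can be integrated along every line, because $\nabla U$ is continuous.

For $m=t$, Eq.~(\ref{wedge}) says that $U_z$ does not decrease downhill along lines parallel to the surface. The same inequality, integrated down a vertical from the surface, gives
\begin{equation}
U_x\ge-tU_z,\qquad\text{that is,}\qquad N\le\frac{d^2}{2t}+tU_z .
\label{NF}
\end{equation}

For $m<t$, integrate Eq.~(\ref{wedge}) from $(x,z)$ outward to the surface, a horizontal distance $d/(t-m)$. The result is $U_z+\kappa U_x\le d^2/[2(1+tm)]$. With Eq.~(\ref{NF}),
\begin{equation}
(1+2tm-t^2)\,U_z\le d^2/2 .
\label{upper}
\end{equation}
The line ends at depth $z+md/(t-m)$. Since $d\le z$, it stays above the floor for $m=t(1-z/h)$. For $h=\infty$ we let $m\uparrow t$.

On the floor $U_z\le\mu_fN$. If $\mu_ft<1$, Eq.~(\ref{NF}) turns this into $U_z\le\mu_fd^2/[2t(1-\mu_ft)]$. The bound extends to the whole pile, because lines parallel to the surface have constant $d$ and $U_z$ is largest at their lower end. Combining it with Eqs.~(\ref{upper}) and (\ref{NF}), we obtain
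\begin{equation}
U_z\le\frac{\mu_e}{1-\mu_et}\,\frac{d^2}{2t},\qquad
N\le\frac{1}{1-\mu_et}\,\frac{d^2}{2t}.
\label{flank}
\end{equation}
For $h=\infty$ the first inequality integrates to
\begin{equation}
U\le c^2d^3/6 .
\label{belowR}
\end{equation}

Finally take $m=t+d/x$, the slope of the line from the apex to $(x,z)$. Now $\kappa<0$. Integrating Eq.~(\ref{wedge}) from the apex and using Eq.~(\ref{NF}) gives Eq.~(\ref{upper}) with the inequality reversed. A second use of Eq.~(\ref{NF}) yields
\begin{equation}
\frac{U_z}{N}\ge\frac{t}{1+2t^2+2td/x}.
\label{toe}
\end{equation}
At the toe the right side tends to $\mu_c$, so $\mu_f\ge\mu_c$ is necessary. Conditions of this kind against slip at the toe are familiar for embankments \cite{Brauns}.

\subsection{From friction to a dip}

Let $k=1/(1-S_*^2)$. We compare $p$ with the flat-topped profile
\begin{equation}
p_*(x)=\min\Big\{kd,\ \frac{z}{1+S_*}\Big\},
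\label{flat}
\end{equation}
whose corner is at $x=b$. Direct integration gives
\[
\int_0^{z/t}\!\!p_*\,dx=\frac{z^2}{2t},\qquad
\int_0^{z/t}\!\!x\,p_*\,dx=\frac{z^3}{6t^2}\,\frac{1-S_*^3}{1-S_*^2}.
\]
The last fraction equals $1+tf_*$. Thus $p_*$ carries the same load as $p$, and satisfies Eq.~(\ref{sumrule}) with $f_*$ in place of $\bar f$.

Set $G(a)=\int_0^a(p-p_*)\,dx$. The second bound in Eq.~(\ref{flank}) says that $G(a)\ge0$ for $a\ge b$. Integration by parts and Eq.~(\ref{sumrule}) then give
\begin{equation}
-\int_0^bG\,da\ \ge\ -\int_0^{z/t}\!G\,da=\frac{z^3}{6t}\,(\bar f-f_*).
\label{Gint}
\end{equation}
On $[0,b]$ the profile $p_*$ is constant, and $G(b)\ge0$. Hence for $0<a<b$,
\[
\Delta\ge\frac{G(b)-G(a)}{b-a}-\frac{G(a)}{a}\ge-\frac{b\,G(a)}{a(b-a)} .
\]
The left side of Eq.~(\ref{Gint}) is therefore at most $\Delta b^2/6$. Since $b^2=\mu_ez^2/t$, this proves Theorem 1(b).

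\subsection{Piles that reach the threshold}
\label{examples}

Take $m\le t$ close to $t$, and put
\[
g=\frac{8t(t-m)}{(1+m^2)^2},\qquad z_0=h\Big(1-\frac mt\Big).
\]
Let $u_1=x_1/h$ and $u_2=x_1/(h-z_0)$, where $x_1$ is fixed below. With $(\cdot)_+$ denoting the positive part, define for $x\ge0$
\begin{align}
6U={}&c^2d^3-\frac{c^2t}{u_1^2}\,(u_1z-x)_+^3+\frac{gt}{m}\,(z-z_0-mx)_+^3\nonumber\\
&-\frac{gt}{u_2^2}\,\big(u_2(z-z_0)-x\big)_+^3 .
\label{family}
\end{align}
Then $U_x=0$ on the axis, so the even extension is in equilibrium. The third term adds a compression along a line through the toe. It breaks scaling unless $m=t$.

On the floor,
\[
p=k'd-\Big(\frac{c^2t}{u_1^2}+\frac{gt}{u_2^2}\Big)(x_1-x)_+,
\]
where $k'=1+s^2+gm^2$. We choose $x_1$ so that the coefficient of $(x_1-x)_+$ equals $k't$. The pressure then has the form (\ref{flat}), with $k'$ in place of $k$. For $m=t$ this gives $tu_1=\sqrt{\mu_ct}$, and Eq.~(\ref{family}) is the BCC solution.

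The stress is continuous and piecewise linear, so by convexity it suffices to check Eq.~(\ref{coulomb}) at the six vertices of the linear pieces.
\begin{itemize}
\item At the apex and the toe the stress vanishes.
\item Where the lines $x=u_1z$ and $z=z_0+mx$ cross, it is Rankine's state.
\item At $(0,z_0)$ and $(0,h)$ it is diagonal. As $m\to t$ the ratio $\sigma_{xx}/\sigma_{zz}$ tends to $c^2/(1+s^2)$, which lies strictly between $K$ and $1$.
\item At $(x_1,h)$ it is Rankine's state plus $gd\,(1,m)\otimes(1,m)$. Its determinant is $d^2[c^2+g+gc^2(t-m)^2]$ and its trace is $d[2+g(1+m^2)]$. Eq.~(\ref{coulomb}) requires $4\det\sigma\ge c^2(\mathrm{tr}\,\sigma)^2$, and our choice of $g$ gives equality.
\end{itemize}

The shear on the floor rises linearly from zero at $x=0$ and equals $(sc+gm)d$ for $x\ge x_1$. The field is therefore admissible for $\mu_f\ge(sc+gm)/k'$.

At $m=t$ this condition is $\mu_f\ge\mu_c$, and Eq.~(\ref{sumrule}) gives $\bar f=f_*(\mu_c)$. This completes Theorem 1(a) and proves the first part of 1(c).

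For $m<t$ take $\mu_f=(sc+gm)/k'$. Then $\mu_f-\mu_c\sim gt/(1+s^2)^2$ is of exact order $t-m$, while
\[
k'(1-\mu_ft)=1-gm(t-m).
\]
So $k'$ differs from $k=1/(1-\mu_ft)$ by $O((\mu_f-\mu_c)^2)$. By Eq.~(\ref{sumrule}), $\bar f(h)$ differs from $f_*$ by the same order. This proves the rest of Theorem 1(c).

These fields have $U>c^2d^3/6$ on the floor for $x_1<x<h/t$. By Eq.~(\ref{belowR}) no scaling field does, which proves Theorem 2(c).

If we keep $m=t$ and move $u_1$ slightly away from its BCC value, we obtain the scaling solutions of Ref.~\cite{WCC}. They remain admissible and have $f=sc(1-tu_1)$. Values of $f$ on both sides of $f_*$ therefore occur.

\subsection{The direction of the principal axis}

In a scaling field the second of Eqs.~(\ref{equil}) reads $(t\hat\sigma_{xz}-S\hat\sigma_{zz})'=1-2\hat\sigma_{zz}$. Hence $t\hat\sigma_{xz}=[1-\hat\sigma_{zz}(0)]S+o(S)$. Comparing with $2\sigma_{xz}=(\sigma_{zz}-\sigma_{xx})\tan2\Psi$ gives
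\begin{equation}
1-\hat\sigma_{zz}(0)=\alpha t\,[\hat\sigma_{zz}(0)-\hat\sigma_{xx}(0)] .
\label{axis}
\end{equation}
Suppose $\Delta\le0$. Letting $a\to0$ and using $G(b)\ge0$ gives $\hat\sigma_{zz}(0)\ge1/(1+S_*)$. Eq.~(\ref{main}) gives
\[
\hat\sigma_{xx}(0)=\frac ft\le\frac{1-2S_*^2}{1+S_*},
\]
because $\mu_c/t=1-2S_*^2$. Inserting both in Eq.~(\ref{axis}) yields $\alpha t\le1/(2S_*)$. The BCC solution attains equality, which proves Theorem 1(d).

\section{The active and passive solutions as bounds}
\label{limit}

\subsection{Scaling solutions at yield}

Use polar coordinates $x=\rho\sin\theta$, $z=\rho\cos\theta$. The free surface is $\theta=2\epsilon$. Put $P=\rho\,y(\theta)$, $R=sP$ and $\psi=\Psi-\theta$. On the circle $\rho=1$ the normal stresses $\sigma_{\rho\rho}$ and $\sigma_{\theta\theta}$ are $y(1\pm s\cos2\psi)$, and $\sigma_{\rho\theta}=sy\sin2\psi$. Equilibrium reads
\begin{equation}
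\sigma_{\rho\theta}'+2\sigma_{\rho\rho}-\sigma_{\theta\theta}=\cos\theta,\quad
\sigma_{\theta\theta}'+3\sigma_{\rho\theta}=-\sin\theta .
\label{polar}
\end{equation}
Solving for $y'$ and $\Psi'$ gives Sokolovskii's equations \cite{Sok,Pip}. We remove their singular denominator by introducing an auxiliary time, denoted by a dot:
\begin{align}
\dot\theta&=2sy\,(\cos2\psi-s),\nonumber\\
\dot\Psi&=Q\equiv\cos\theta-s\cos(2\Psi-\theta)-c^2y,\label{flow}\\
\dot y&=2sy\,[\,y\sin2\psi-\sin(2\Psi-\theta)\,].\nonumber
\end{align}
These equations are normally integrated numerically. Our proofs rest on the identity
\begin{equation}
\dot Q=2s\,[\,\sin(2\Psi-\theta)+y\sin2\psi\,]\,Q ,
\label{Qdot}
\end{equation}
which follows by differentiating the definition of $Q$. Neither $Q$ nor $y$ can change sign, so $\Psi$ is monotone along every trajectory.

\subsection{The active solution}

Start from $\theta=\Psi=0$ and $y=y_0\in[0,1/(1+s)]$, so that $Q\ge0$. As long as $\Psi\le\epsilon$, the trajectory keeps $|\psi|\le\epsilon$ and $\theta$ does not decrease. Indeed, $\dot\theta\ge0$ for $|\psi|\le\epsilon$, so $\psi\le\Psi\le\epsilon$. On $\psi=-\epsilon$ we have $\dot\psi=Q$, which is positive except at fixed points. Also $0\le y\le2/c^2$, because $Q\ge0$.

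Let $I$ be the set of $y_0$ for which $\Psi$ eventually exceeds $\epsilon$. It is relatively open. It contains $y_0=0$, where $\theta\equiv0$ and $\dot\Psi\ge1-s$. It omits $y_0=1/(1+s)$, where $\Psi\equiv0$. Consider the smallest $y_0$ not in $I$, which is positive.

Along its trajectory $\theta$ and $\Psi$ converge, so $Q\to0$ and $y(\cos2\psi-s)\to0$. If $y\to0$, the limit obeys $\cos\theta=s\cos(2\Psi-\theta)$. Since $\theta\le\Psi+\epsilon\le2\epsilon$, this forces $\theta=2\epsilon$ and $\Psi=\epsilon$. Otherwise $\psi\to-\epsilon$. In both cases $\theta_\infty=\Psi_\infty+\epsilon$.

Suppose that $\Psi_\infty<\epsilon$. At the limit point the bracket in Eq.~(\ref{Qdot}) equals $\sin(\Psi_\infty-\epsilon)-cy<0$. In a neighborhood of this point we thus have $\dot Q\le-\delta\dot\Psi$ for some $\delta>0$. Trajectories with nearby $y_0$ come arbitrarily close to the point, with arbitrarily small $Q$. From then on $Q$ decreases, $\Psi$ gains at most $Q/\delta$, and $\theta$ increases but stays below $\Psi+\epsilon$. As $y$ is determined by $(\theta,\Psi,Q)$, these trajectories never leave the neighborhood. They are not in $I$, contrary to the choice of $y_0$.

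Hence $\Psi_\infty=\epsilon$, $\theta_\infty=2\epsilon$ and $y\to0$: the trajectory ends on the free surface with zero stress. Its mirror extension is smooth across the axis, since the equations in $\theta$ are regular and symmetric there. We have obtained an admissible field with
\begin{equation}
|\Psi_a|<\epsilon,\qquad|\psi|<\epsilon,\qquad\Psi_a'(\theta)>0
\label{active}
\end{equation}
throughout the interior.

This field is dip-free. For any smooth scaling field, differentiating Eqs.~(\ref{equil}) gives $\partial_x^2\sigma=p''\,(u,1)\otimes(u,1)$, where $u=x/z$. Fix a point and let $\omega$ be the value of $\Psi_a$ there. Then $E_\omega$ has a minimum at that point, so
\[
0\le\partial_x^2E_\omega=\tfrac12(1+u^2)(s-\cos2\psi)\,p_a'' .
\]
Since $\cos2\psi>s$, the even function $p_a$ is concave.

\subsection{The lower bound without scaling}

Let $U$ be any admissible field, and set $v=U-U_a$. Choose $\omega=\Psi_a(\theta)$ in Eq.~(\ref{master}). Equality holds for $U_a$, so $\mathcal L_\omega v\ge0$. We use this inequality in the manner of the maximum principles for hyperbolic equations \cite{PW}.

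Write $\partial_\pm=\ell_\pm\cdot\nabla$ and $v_\pm=\partial_\pm v$. We have $\partial_\pm\theta=\sin(\psi\pm\epsilon)/\rho$. The angle between $\ell_+$ and $\ell_-$ is the constant $2\epsilon$, and therefore
\[
\partial_\pm\ell_\mp=A_\pm(\ell_\pm-s\ell_\mp),\qquad
A_\pm=\frac{\Psi_a'\sin(\epsilon\pm\psi)}{c\rho}.
\]
By Eq.~(\ref{active}), $A_\pm>0$. The inequality $\mathcal L_\omega v\ge0$ becomes
\begin{equation}
\partial_+v_-\ge A_+(v_+-sv_-),\quad
\partial_-v_+\ge A_-(v_--sv_+).
\label{coop}
\end{equation}
The functions $v_\pm$ are locally Lipschitz. Eqs.~(\ref{coop}) thus hold along almost every slip line of the active solution, and by continuity along all of them in integrated form.

Replace $v$ by $v+\delta z$ with $\delta>0$, which does not affect Eqs.~(\ref{coop}). Both $\ell_\pm$ have a $z$ component of at least $s$. Hence $v_\pm>0$ near the free surface and the apex, where the original $\nabla v$ tends to zero.

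If positivity failed somewhere, there would be a smallest depth at which one of the two functions vanishes, say $v_-$, at a point off the surface. Along the $\ell_+$ line that descends to this point both functions are positive, so $\partial_+v_-\ge-sA_+v_-$. The coefficient $A_+$ is bounded near the point, so $v_-$ cannot reach zero. This is a contradiction.

Letting $\delta\to0$ gives $v_\pm\ge0$. The vertical lies between $\ell_+$ and $\ell_-$, so $v_z\ge0$, and then $v\ge0$. This proves Theorem 2(a).

\subsection{The passive solution}

Following Savage \cite{Sav}, we take Rankine's state for $\theta>\theta_1$ and join it across the ray $\theta_1$ to a core at yield. We must show that a suitable $\theta_1\in(0,\epsilon]$ exists.

Outside the ray, $\psi=\epsilon-\theta_1\in[0,\epsilon)$, $Q=0$, and we call the value of $y$ there $y_R$. The ratio $\sigma_{\rho\theta}/\sigma_{\theta\theta}=s\sin2\psi/(1-s\cos2\psi)$ increases from $0$ to $t$ on $[0,\epsilon]$ and decreases to $0$ on $[\epsilon,\pi/2]$. Exactly one other state at yield therefore has the same traction. It has $\psi\in(\epsilon,\pi/2]$ and $y<y_R$. The combination
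\[
y\,(Q+c^2y)=\sigma_{\theta\theta}\cos\theta+\sigma_{\rho\theta}\sin\theta
\]
is continuous across the ray, so this state has $Q=c^2(y_R^2-y^2)/y>0$.

Follow Eqs.~(\ref{flow}) from this state until $\theta=0$ or $\psi=\pi/2$. Along the way $\theta$ decreases, while $\Psi$ and $\psi$ increase. We have $y\le2/c^2$. Also $y$ is bounded away from zero, because $\sigma_{\theta\theta}$ grows toward the axis by Eq.~(\ref{polar}). One of the two boundaries is therefore reached in finite time, and transversally.

For $\theta_1=\epsilon$ the trajectory starts on $\psi=\pi/2$ with $\theta>0$. For small $\theta_1$ the shear $\sigma_{\rho\theta}$ starts near $sc$ and has a bounded derivative by Eq.~(\ref{polar}), so $\theta=0$ is reached while $\psi<\pi/2$. By continuity, some $\theta_1$ reaches both boundaries at once. The shear then vanishes on the axis, and the mirror extension is admissible. In its core,
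\begin{equation}
\epsilon<\psi\le\Psi_p\le\pi/2 .
\label{passive}
\end{equation}

\subsection{The upper bound with scaling}

Let $U$ be an admissible scaling field. For $\theta\ge\theta_1$, Eq.~(\ref{belowR}) gives $U\le U_p$. In the core choose $\omega=\Psi_p$. Then $\mathcal L_\omega(U-U_p)\ge0$, and by Eq.~(\ref{passive})
\[
\mathcal L_\omega U_p=-d\,\sin(\Psi_p+\epsilon)\sin(\Psi_p-\epsilon)<0 .
\]
Moreover $U_p>0$, since it is a double integral of $\sigma_{xx}$.

The ratio $W=(U-U_p)/U_p$ depends only on $\theta$, and on $\rho=1$ it obeys
\[
B_2W''+B_1W'\ge-W\,\mathcal L_\omega U_p .
\]
The coefficients are smooth on $[0,\theta_1]$, and $B_2=U_p\sin(\psi+\epsilon)\sin(\psi-\epsilon)>0$. We know that $W'(0)=0$ and $W(\theta_1)\le0$.

If $W$ had a positive maximum, $W'$ would vanish there. Just to the right of it, $W'\exp\int(B_1/B_2)\,d\theta$ would be strictly increasing, and so $W$ would increase. This is impossible. Hence $U\le U_p$, which proves Theorem 2(b).

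It follows that $f_a\le f\le f_p$, and the last examples of Sect.~\ref{examples} give $f_a<f_*<f_p$. Mixtures of the active and passive fields fill $[f_a,f_p]$. Mixtures of the active and BCC fields are dip-free and fill $[f_a,f_*]$, and Eq.~(\ref{main}) excludes larger values. This proves Theorem 2(d).

\section{The pressure under the apex}
\label{apex}

On the axis of a scaling field the stress is diagonal and $\sigma_{xx}=zf/t$. Eq.~(\ref{coulomb}) and Theorem 2 then give Eq.~(\ref{range}). The two limit states themselves have $tp(0)/z=f_a/K$ and $Kf_p$. In the true extremes the factors $K$ and $1/K$ are interchanged.

To see that the bounds are sharp, take any $f\in(f_a,f_p)$. A mixture of the BCC field with the active or the passive one has this $f$, and satisfies Eq.~(\ref{coulomb}) strictly on the axis. Add $\eta^2z^3H(x/\eta z)$ to $U$, where $H$ is smooth, even and compactly supported. This changes $\hat\sigma_{zz}$ by $H''$ and the other components by $O(\eta)$, within a sector of opening $O(\eta)$.

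We can prescribe $H''(0)$ while keeping all values of $H''$ arbitrarily close to the interval between $0$ and $H''(0)$. It suffices to let $H''$ be a bump followed by a long shallow tail of opposite sign, with zero total integral. For small $\eta$, any value of $tp(0)/z$ in $(Kf,f/K)$ is thus reached by an admissible field. Varying $f$ covers the interior of the range (\ref{range}).

Now drop scaling. Let $\sigma^0$ be the BCC stress at $(0,h)$, which is strictly below yield, and let $r$ be the distance from that point. Define
\[
V=\tfrac12[\sigma^0_{zz}x^2+\sigma^0_{xx}(z-h)^2],\quad
\zeta=1-[1-(r/\delta)^\nu]_+^2 ,
\]
and add $(\zeta-1)V$ to $U$. Nothing changes for $r\ge\delta$. For $r<\delta$ and $0<\nu<1$ we have $\zeta\ge r/\delta$, while $r|\nabla\zeta|$ and $r^2|\nabla\nabla\zeta|$ are $O(\nu\zeta)$. The new stress is
\[
\zeta\,[\sigma^0+O(\nu)]+O(r)=\zeta\,[\sigma^0+O(\nu+\delta/h)] .
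\]
For small $\nu$ and $\delta$ it obeys Eq.~(\ref{coulomb}) and the floor condition with $\mu_f=\mu_c$, and it vanishes at the center of the floor. This completes Theorem 3.

\section{Summary and discussion}
\label{summary}

The flat-topped BCC profile was known to separate peaks from dips within one family of constitutive relations \cite{WCC}. We have shown that it sets a threshold for all of them. The flanks can carry only a limited load, while the mobilized friction fixes how far the load must be moved outward. Above $f_*$ these two requirements cannot be met by a monotone profile.

This gives an exact form to the finding of Ref.~\cite{HJMPZ} that the floor matters. Below $\mu_c$ there is no pile. At $\mu_c$ the threshold is the same as in an infinitely deep pile. Above $\mu_c$, broken scaling can push load farther toward the toes than any scaling field does. Scaling is never needed for the active bound, so no breaking of scaling can make the pressure more concentrated than in the active state.

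Two remarks concern the data of Ref.~\cite{HJMPZ}. First, they report $\alpha\approx1.64$ at $\phi\approx0.36$, where $\alpha_*\approx4.0$. The slope of $\Psi$ alone therefore does not force their dip, and the relevant test is Eq.~(\ref{main}). Second, their model profile has $\Psi\to0$ at the edge of the floor. This would make $\sigma_{xz}/\sigma_{zz}$ vanish there, which Eq.~(\ref{toe}) forbids. That feature must originate outside the present model, for example in the rounding of the toe.

Our results have limits. The criterion is one-sided, since narrow dips like those of Sect.~\ref{apex} also occur below $f_*$. On floors much rougher than $\mu_c$, Eq.~(\ref{main}) holds but we have not shown that it is optimal. The constants $f_a$ and $f_p$ are characterized by Eqs.~(\ref{flow}) and are not given in closed form. We have not decided whether the passive bound holds in the core of non-scaling fields with $h=\infty$. Conical piles, where the hoop stress is a further unknown, remain to be treated.

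\end{document}
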